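\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}

\newcounter{sec}
\newcommand{\boldSection}[1]{\stepcounter{sec}\begin{center}\large\bfseries\S\arabic{sec} #1\end{center}}
\newcommand{\stage}[1]{\bigskip\noindent\textbf{#1}\par\smallskip}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\overline{\mathbb F}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mdeg}{mdeg}

\begin{document}
\begin{center}\Large\bfseries A linear bound for extensions of multilinear maps defined on multilinear varieties\end{center}
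\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gowers and Mili\'cevi\'c showed that a multilinear map, defined on a multilinear variety of codimension $d$ in a product of $k$ vector spaces over a finite field, agrees with a global multilinear map on a subvariety of codimension $d^{O_k(1)}$. We improve the codimension to $O_k(d)$, which is optimal up to the constant. The constant does not depend on the field. The subvariety does not depend on the map, and in fact every multilinear map defined on it has a global extension.
\end{abstract}

\boldSection{Introduction}

Throughout, $\F$ is a finite field of size $q$ and characteristic $p$, and $G_1,\dots,G_k$ are finite-dimensional vector spaces over $\F$. A \emph{multilinear variety of codimension $d$} is the set of common zeros in $G_1\times\dots\times G_k$ of $d$ forms, each multilinear in some non-empty set of the $k$ variables. Fixing all variables but one leaves a subspace or the empty set. A map from the variety to an $\F$-vector space $H$ is \emph{multilinear} if it is linear on all these subspaces. Such a map need not extend to a global multilinear map. However, generalizing a step in their proof of a quantitative inverse theorem for the $U^4$ norm~\cite{U4}, Gowers and Mili\'cevi\'c proved the following.

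\begin{theorem}[Gowers and Mili\'cevi\'c~\cite{GM}]\label{old}
If $\phi$ is a multilinear map on a multilinear variety $B\subset G_1\times\dots\times G_k$ of codimension $d$, then $\phi$ agrees with a global multilinear map on a multilinear variety $B'\subset B$ of codimension $O_k(d^{O_k(1)})$.
\end{theorem}

This appears to be the best bound available, and it is the one quoted in recent work on the Gowers norms~\cite[Theorem 20]{MilUk}. The proof uses the polynomial bounds of Janzer~\cite{Janzer} and Mili\'cevi\'c~\cite{MilRank} for partition rank in terms of analytic rank. Chen and Ye~\cite{CY}, building on~\cite{MilDense} and~\cite{MZ}, have now made those bounds linear. This does not give a linear bound in Theorem~\ref{old}, because each round of the argument in~\cite{GM} may still square the number of equations. Our main result is the linear bound.

\begin{theorem}\label{main}
For every $k$ there is a constant $C_k$, independent of $\F$, with the following property. Every multilinear variety $B\subset G_1\times\dots\times G_k$ of codimension $d$ contains a multilinear variety $B'$ of codimension at most $C_kd$ such that every multilinear map $\phi:B'\to H$ is the restriction of a multilinear map $\Phi:G_1\times\dots\times G_k\to H$.
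\end{theorem}

The constant $C_k$ that we obtain is very large, but the dependence on $d$ cannot be improved. This is clear when $B$ is defined by $d$ independent linear forms on $G_1$. Even the number of \emph{additional} equations may have to be linear in $d$, as can be seen from copies of an example in~\cite{GM}. Let $q\geq3$ and let $B_0$ be the variety of linearly dependent pairs $(v,v')\in\F^2\times\F^2$. It is the union of $q+1$ sets $\ell\times\ell$, where $\ell$ is a line, so the bilinear maps $B_0\to\F$ form a space of dimension $q+1$. Those that extend form a space of dimension 3, so some $\phi_0$ does not extend. Put $\phi(x,y)=(\phi_0(x^i,y^i))_{i\in[d]}$ on $B_0^d$, and suppose that $\phi$ agrees with a global map after $r$ more equations are imposed. For a proportion at least $q^{-4r}$ of the pairs $a,b\in\F^d$, these equations hold at $x=(a_iv)_{i}$, $y=(b_iv')_{i}$ for all $v,v'$. For such a pair each map $a_ib_i\phi_0$ extends, so $a_ib_i=0$ for all $i$. Hence $q^{-4r}\leq((2q-1)/q^2)^d\leq q^{-d/2}$, and $r\geq d/8$.

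The extension theorems of Kazhdan and Ziegler~\cite{KZ} apply to varieties whose rank is large in terms of the number of equations. One cannot reach that situation at linear cost. In \S3 we prove an extension theorem under a weaker hypothesis: the singular locus may have bounded codimension, provided that this codimension grows linearly as equations are deleted. In \S4 we show that this hypothesis can be achieved with $O_k(d)$ equations. There we measure rank modulo the forms of lower order, an idea due to Lampert and Ziegler~\cite{LZ}, who used it to regularize with polynomial bounds (see also~\cite{Lampert}).

Several other ingredients are familiar. The degree count in \S3 is that of the Chevalley--Warning theorem, and we use the argument behind the acyclicity lemma of Peskine and Szpiro~\cite{PS}. The products $N_\Sigma$ below are those of Fedder's criterion~\cite{Fedder}. Proposition~\ref{three}(i) is an analogue of Flanders's theorem on spaces of matrices of bounded rank~\cite{Flanders}. We deal with small fields by counting zeros with multiplicity, as is done for minors in~\cite{MZ,CY}. We do not use any theorem comparing partition rank and analytic rank.

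\boldSection{Preliminaries}

\noindent\textbf{Notation.} Let $S$ be the ring of polynomials on $G_1\times\dots\times G_k$. Its variables fall into \emph{blocks} $x_1,\dots,x_k$, which gives a multidegree $\mdeg\in\mathbb Z^k$ as well as the total degree $\deg$. A \emph{type} is a non-empty set $I\subset[k]$, and a \emph{form of type $I$} is a polynomial that is multilinear in the blocks $x_i$, $i\in I$, and involves no others. We write $I\prec J$ if $\theta(I)<\theta(J)$, where $\theta(I)=\sum_{i\in I}2^{i-1}$. Thus $I\prec J$ whenever $I\subsetneq J$ or $\max I<\max J$.

A \emph{system} $\Sigma$ consists of a vector space $\Sigma_I$ of forms of type $I$ for each $I$. Its \emph{types} are the $I$ with $\Sigma_I\neq0$, and a \emph{basis} of $\Sigma$ is a union of bases of the $\Sigma_I$. We put
\[|\Sigma|=\sum_I\dim\Sigma_I,\qquad\|\Sigma\|=\sum_I|I|\dim\Sigma_I.\]
Sums of systems are taken type by type. We write $\Sigma_{\prec J}$ for the part of $\Sigma$ with types $I\prec J$, $(\Sigma)$ for the ideal generated by $\Sigma$, and $Z(\Sigma)$ for its zero set over the algebraic closure $\K$. For sets over $\K$, dimension and codimension are meant in the sense of algebraic geometry, and the empty set has infinite codimension. We often use the fact that if a form of type $J$ lies in $(\Sigma)$, then only generators of types $I\subset J$ are needed to express it, with coefficients multilinear in the blocks of $J\setminus I$.

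For a power $Q$ of $p$, let $E_Q$ be the quotient of $S$ by the $Q$th powers of the variables. This does not depend on the choice of coordinates in the $G_i$. Put $N_\Sigma=\prod_ff^{Q-1}\in E_Q$, where $f$ runs over a basis of $\Sigma$. A change of basis multiplies $N_\Sigma$ by a non-zero scalar. We write $E=E_p$, and $\mathfrak m$ for its maximal ideal.

The following fact is standard.

\begin{lemma}\label{frob}
Let $\mathfrak a$ be a proper ideal of a polynomial ring over $\K$ which is homogeneous for some positive weights on the variables. If $b>(p-1)\codim Z(\mathfrak a)$, then $\mathfrak a^b$ vanishes modulo the $p$th powers of the variables.
\end{lemma}

\begin{proof}
Let $\mathfrak p\supset\mathfrak a$ be a prime of height $h=\codim Z(\mathfrak a)$. It is homogeneous, so it lies in the ideal of the origin. After localizing at $\mathfrak p$ it has $h$ generators, so there $\mathfrak p^b$ lies in the ideal $\mathfrak p^{[p]}$ generated by $p$th powers of elements of $\mathfrak p$. Since Frobenius is flat, $\mathfrak p^{[p]}$ is $\mathfrak p$-primary, so the inclusion holds before localizing as well.
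\end{proof}

\noindent\textbf{Divided powers.} The ring $E$ is the quotient of the divided power algebra by the divided powers of order at least $p$ of the variables. Hence there are maps $\gamma_b:\mathfrak m\to E$, playing the role of $u\mapsto u^b/b!$, such that $\gamma_0(u)=1$, $\gamma_1(u)=u$ and
\[\gamma_b(u+v)=\sum_{i=0}^b\gamma_i(u)\gamma_{b-i}(v),\quad\gamma_b(gu)=g^b\gamma_b(u),\quad\gamma_a(u)\gamma_b(u)=\tbinom{a+b}{a}\gamma_{a+b}(u)\]
for $u,v\in\mathfrak m$ and $g\in E$. For a variable $X$, $\gamma_b(X)$ is $X^b/b!$ if $b<p$ and 0 otherwise. These maps respect gradings, and are compatible with extending scalars and adjoining variables. A \emph{divided monomial of length $b$} in a space $\Lambda$ is a product $\prod_i\gamma_{b_i}(\lambda_i)$ with $\lambda_i\in\Lambda$ and $\sum b_i=b$.

Say that $u$ \emph{kills} $w\in E$ if $uw=0$, and that $u\in\mathfrak m$ \emph{fixes} $w$ if $\gamma_b(u)w=0$ for all $b\geq1$. A set kills or fixes $w$ if all its elements do. Both properties pass to multiples of $w$. We shall use two observations repeatedly.
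\begin{itemize}
\item The elements that fix $w$ form a vector space, which contains $gu$ whenever $g$ kills $w$ and $u\in\mathfrak m$.
\item Given a homogeneous $w\neq0$ and a system $\Gamma$, multiply $w$ by a longest product of basis elements of $\Gamma$ that leaves it non-zero. The result is killed by $\Gamma$. Since $g^p=0$ for $g\in\mathfrak m$, the degree has risen by at most $(p-1)\|\Gamma\|$.
\end{itemize}

\begin{lemma}\label{top}
Let $\tilde E=E[X_1,\dots,X_n]/(X_1^p,\dots,X_n^p)$, and let $P\in\tilde E$ be a linear combination of squarefree monomials of degree at least 2. Suppose that $P$ fixes $w=\sum_\alpha X^\alpha w_\alpha$, where $w_\alpha\in E$. If $|\alpha|$ is maximal subject to $w_\alpha\neq0$, then $\gamma_b(P)w_\alpha=0$ for all $b>|\alpha|$.
\end{lemma}

\begin{proof}
Let $\partial=\partial/\partial X_j$. Write $P=X_jP'+P''$, where $P',P''$ do not involve $X_j$ and have no constant term. Since $\gamma_b(X_jP')=X_j^b\gamma_b(P')$, we get $\partial\gamma_b(P)=P'\gamma_{b-1}(P)$. So if $\gamma_b(P)u=0$ for all $b>i$, then $\gamma_b(P)\partial u=0$ for all $b>i+1$. It remains to note that $\partial^\alpha w=\alpha!\,w_\alpha$ and $\alpha!\neq0$.
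\end{proof}

Finally, we need the Schwartz--Zippel lemma with multiplicities.

\begin{lemma}[Dvir, Kopparty, Saraf and Sudan~\cite{DKSS}]\label{SZ}
The orders of vanishing of a non-zero polynomial of degree $a$ at the points of $\F^n$ have sum at most $aq^{n-1}$.
\end{lemma}

\boldSection{Extending multilinear maps using smoothness}

Let $f=(f_1,\dots,f_d)$ be a sequence of forms over $\K$ with specified types $I_1,\dots,I_d$. Let $\Sing f$ be the set of $x\in Z(f)$ such that, for some $j$, the linear forms $f_a(x_1,\dots,x_{j-1},\,\cdot\,)$ with $\max I_a=j$ are linearly dependent. At all other points of $Z(f)$ the Jacobian of $f$ has rank $d$.

The \emph{tail} $f^{>z}$ is the sequence $(f_{z+1},\dots,f_d)$, which is empty if $z\geq d$. We call $f$ \emph{$(C,\sigma)$-smooth} if
\[\codim\Sing f^{>z}\geq(d-z)+C(z+\sigma)\qquad\text{for }0\leq z\leq d.\]
A system is \emph{$C$-smooth} if, after extending scalars to $\K$, it has an ordered basis that is $(C,1)$-smooth.

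\begin{theorem}\label{ext}
There is a constant $T$, depending only on $k$, such that if $\Sigma$ is a $T$-smooth system over $\F$, then every multilinear map on the multilinear variety defined by $\Sigma$ extends to a global multilinear map.
\end{theorem}

We extend the map by zero and show that the resulting polynomial is a low-degree multiple of the indicator function of the variety. The obstruction to doing this lies in a cohomology group, so we first show that this group vanishes. We use two consequences of the definition. The second comes from considering the dimensions of the fibres of $\Sing f^{>z}$ over the first block.
\begin{itemize}
\item[(S1)] If $f$ is $(LC,\sigma)$-smooth, where $L\geq1$, then $f^{>z}$ is $(C,L(z+\sigma))$-smooth.
\item[(S2)] If $f$ is $(C+C',\sigma)$-smooth and has no form of type $\{1\}$, then the sequence $f(u,\cdot)$, in the remaining $k-1$ blocks, is $(C,\sigma)$-smooth for all $u$ outside a set of codimension greater than $C'\sigma$.
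\end{itemize}

\stage{3.1. The obstruction groups vanish.}

In this subsection the scalars are $\K$. Let $A=\K[y_1,\dots,y_d]/(y_1^Q,\dots,y_d^Q)$, with $\mdeg y_a$ the indicator vector of $I_a$, and let $N=\prod_ay_a^{Q-1}$. Let $P_\bullet$ be the minimal free resolution of $\K$ over $A$. It is the tensor product of the resolutions whose maps are alternately $y_a$ and $y_a^{Q-1}$. So the generators of $P_s$ have multidegrees $\sum_am_a\mdeg y_a$, where $m_a=Q\lfloor s_a/2\rfloor+(s_a\bmod2)$ and $\sum_as_a=s$. Any such multidegree $b$ satisfies
\begin{equation}\label{gens}
0\leq b_j\leq Qs/2\quad\text{for all }j,\qquad\sum_jb_j\geq Q(s-d)/2.
\end{equation}
If $M$ is a multigraded quotient of $S$ in which all $f_a^Q$ vanish, we let $y_a$ act on it as $f_a$ and form the Tate complex
\[\cdots\to P_1\otimes_AM\to P_0\otimes_AM\xrightarrow{\ N\ }\Hom_A(P_0,M)\to\Hom_A(P_1,M)\to\cdots,\]
with $\Hom_A(P_s,M)$ in position $s$. We grade it so that the multidegree $e$ part of $\Hom_A(P_s,M)$ consists of the maps that raise multidegree by $e+\mdeg N$. The differentials then preserve multidegree. The cohomology $\hat H^s(f,M)$ is $\Ext^s_A(\K,M)$ for $s\geq1$ and $\Tor^A_{-1-s}(\K,M)$ for $s\leq-2$, while
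\[\hat H^0(f,M)=\frac{\{w:f_1w=\dots=f_dw=0\}}{NM},\qquad\hat H^{-1}(f,M)=\frac{\{v:Nv=0\}}{(f)M}.\]

\begin{proposition}\label{vanish}
Let $T_0=1$ and $T_k=9(T_{k-1}+4k)$. If $\sigma$ is a positive integer and $f$ is $(T_k,\sigma)$-smooth, then $\hat H^s(f,E_Q)_e=0$ whenever $s\leq\sigma$ and $e_1,\dots,e_k\leq Q\sigma$.
\end{proposition}

\begin{proof}
We use induction on $k$. If there are no forms, and in particular if $k=0$, the complex is exact.

We may assume that no form has type $\{1\}$. Indeed, such forms are linearly independent, since otherwise $\Sing f=Z(f)$ would have codimension at most $d$. So they may be taken to be variables, and $E_Q$ is free over the corresponding tensor factor of $A$. Hence the cohomology is unchanged if we delete these forms and restrict to their common kernel. Smoothness is also preserved. The $z$th tail of the new sequence comes from a tail $f^{>z+l}$, where $l$ of the first $z+l$ forms have type $\{1\}$, and imposing those $l$ equations costs at most $l\leq T_kl$ in the defining inequality.

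Let $E'$ be the analogue of $E_Q$ for the last $k-1$ blocks, let $M=\K[x_1]\otimes E'$, and let $T'=T_{k-1}+4k$. We write $e'=(e_2,\dots,e_k)$.

\medskip\noindent\emph{\textbf{Step 1.} If $g$ is any $(T',\tau)$-smooth sequence without forms of type $\{1\}$, where $\tau$ is a positive integer, then $\hat H^s(g,M)_e=0$ for $s\leq\tau$, $e_2,\dots,e_k\leq Q\tau$ and all $e_1$.}

Fixing $e'$ gives a complex $\mathcal C$ of finitely generated free $\K[x_1]$-modules, which is bounded below. Its fibre at a point $u$ computes $\hat H^*(g(u,\cdot),E')_{e'}$. Suppose that $\bigoplus_{s\leq\tau}H^s(\mathcal C)\neq0$. Let $\mathfrak p$ be a minimal prime of its support, let $\rho$ be the height of $\mathfrak p$, and let $s$ be least with $H^s(\mathcal C)_{\mathfrak p}\neq0$. Tensoring $\mathcal C_{\mathfrak p}$ with the Koszul resolution of the residue field shows that the cohomology of the fibre at $\mathfrak p$ in position $s-\rho$ is the socle of $H^s(\mathcal C)_{\mathfrak p}$. This is non-zero, as the module has finite length. By semicontinuity,
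\begin{equation}\label{fibre}
\hat H^{s-\rho}(g(u,\cdot),E')_{e'}\neq0\qquad\text{for all }u\in Z(\mathfrak p).
\end{equation}
By induction none of these sequences $g(u,\cdot)$ is $(T_{k-1},\tau)$-smooth, so $\rho>4k\tau$ by (S2).

Put $z=\lfloor\rho/2\rfloor$. Since $4k(z+\tau)\geq\rho$, (S1) and (S2) give $u\in Z(\mathfrak p)$ for which $g^{>z}(u,\cdot)$ is $(T_{k-1},\tau)$-smooth. By induction, the positive Tor groups of this tail vanish in multidegrees at most $e'$. The group in~\eqref{fibre} is $\Tor_i$ with $i=\rho-s-1\geq1$. Write $P_\bullet=P^{\mathrm{head}}_\bullet\otimes P^{\mathrm{tail}}_\bullet$, where the head consists of the at most $z$ deleted forms, and take homology in the tail direction first. We find that $P_i^{\mathrm{head}}$ must have a generator of multidegree at most $e'$. By~\eqref{gens}, $i-z\leq2(k-1)\tau$. Since $i\geq\rho-2\tau$, this gives $\rho\leq4k\tau$, a contradiction.

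\medskip\noindent\emph{\textbf{Step 2.} If $\hat H^s(f,M)_e\neq0$ and $e_2,\dots,e_k\leq Q\sigma$, then $s>9\sigma$ and $e_1\geq-3Qs/4$.}

By (S1), Step 1 applies to $f^{>z}$ with $\tau=9(z+\sigma)$. Taking $z=0$ gives $s>9\sigma$, so the group is $\Ext^s$. Now take $z=\lceil s/8\rceil\leq s/4$ and split $P_\bullet$ as before. We obtain $\hat s\in[0,s]$ such that $\Ext^{\hat s}$ for the tail is non-zero in a multidegree
\[\hat e=e+\mdeg N^{\mathrm{head}}+b,\]
where $b$ is the multidegree of a generator of $P^{\mathrm{head}}_{s-\hat s}$. By~\eqref{gens}, $\hat e_j\leq e_j+Qz+Qs/2$ for all $j$. Thus $\hat s\leq\tau$ and $\hat e_2,\dots,\hat e_k\leq Q\tau$. By Step 1, $\hat s=0$ and the non-zero group in question equals $N^{\mathrm{tail}}M_{\hat e}$. Hence $\hat e_1\geq0$, which gives $e_1\geq-3Qs/4$.

\medskip\noindent\emph{\textbf{Step 3.} Conclusion.}

Suppose that $\hat H^s(f,E_Q)_e\neq0$ in the stated range. Resolve $\K[x_1]$ modulo the $Q$th powers of its variables by the Koszul complex. The Tate complex of $M$ is free over $\K[x_1]$, so for some $i\geq0$ the group $\hat H^{s+i}(f,M)$ is non-zero in multidegree $(e_1-Qi,e')$. Put $s'=s+i$. By Step 2, $s'>9\sigma$ and
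\[-3Qs'/4\leq e_1-Qi\leq2Q\sigma-Qs'.\]
The last inequalities give $s'\leq8\sigma$, a contradiction.
\end{proof}

\begin{corollary}\label{divide}
Let $T=(2k+3)T_k$ and let $\Sigma$ be a $T$-smooth system over $\F$. Let $w\in E_Q$ be non-zero, homogeneous and killed by $\Sigma$.
\begin{itemize}
\item[(i)] If $\deg w\leq(Q-1)\|\Sigma\|+kQ$, then $w$ is a multiple of $N_\Sigma$. In particular, we always have $\deg w\geq(Q-1)\|\Sigma\|$.
\item[(ii)] $N_\Sigma\neq0$.
\item[(iii)] If $w$ is also killed by a form $h\notin(\Sigma)$, then $\deg w\geq(Q-1)(\|\Sigma\|+1)$.
\end{itemize}
\end{corollary}

\begin{proof}
By linear algebra we may work over $\K$. Let $f$ be a $(T,1)$-smooth basis. For (i) we may assume that $w$ has a single multidegree $\mdeg N+e$, with $\sum_je_j\leq kQ$. Let $\tau$ be the least positive integer with $e_j\leq Q\tau$ for all $j$, and let $z=\lfloor\tau/(2k+2)\rfloor$. Then $\tau+z\leq(2k+3)(z+1)$, so by (S1) and Proposition~\ref{vanish}, $w$ is a multiple of $\prod_{a>z}f_a^{Q-1}$. Hence $e_j\geq-Qz$ for all $j$. If $z\geq1$, this gives $\sum_je_j>Q(\tau-1-kz)>kQ$. So $z=0$, as required.

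The case $s=-1$ of Proposition~\ref{vanish} says that if $N_\Sigma v=0$ and $\deg v\leq Q$, then $v\in(\Sigma)E_Q$. Taking $v=1$ gives (ii). More generally, the conclusion holds whenever $v$ has degree at most $Q$ in each block.

If (iii) fails, then $w=N_\Sigma v$ with $\deg v\leq Q-2$. So $hv$ has degree less than $Q$ in each block, and $hv\in(\Sigma)E_Q$. In such multidegrees $E_Q$ agrees with $S$, so $hv\in(\Sigma)$. Now $S/(\Sigma)$ is a graded complete intersection that is non-singular in codimension one. It is therefore normal by Serre's criterion, and hence a domain. Thus $v\in(\Sigma)$ and $w=0$, a contradiction.
\end{proof}

\stage{3.2. The extension exists.}

\begin{proof}[Proof of Theorem~\ref{ext}]
Let $B'$ be the variety and $\phi$ the map. By taking coordinates in $H$ we may assume that $H=\F$. We identify functions on $G_1\times\dots\times G_k$ with polynomials in which all exponents are less than $q$. The indicator function of $B'$ is $\mathbf 1_{B'}=\prod_f(1-f^{q-1})$, where $f$ runs over a basis of $\Sigma$.

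Extend $\phi$ by zero. If all blocks but $x_i$ are fixed, the resulting function is a linear form times the corresponding restriction of $\mathbf 1_{B'}$. So its degree in $x_i$ is at most $(q-1)d_i+1$, where $d_i$ is the number of basis forms that involve $x_i$. Its total degree is therefore at most $(q-1)\|\Sigma\|+k$.

We claim that any function $\psi$ of at most this degree that is supported on $B'$ equals $\mathbf 1_{B'}F$ for some polynomial $F$ of degree at most $k$. Let $w\in E_q$ be the top-degree part of $\psi\neq0$. For each $f$ the function $f\psi$ is zero. Reduction by $X^q=X$ lowers the degree of every monomial that it changes, so $fw=0$ in $E_q$. By Corollary~\ref{divide}(i), $w=N_\Sigma v$ with $\deg v\leq k$. Then $\psi-(-1)^{|\Sigma|}\mathbf 1_{B'}v$ is supported on $B'$ and has smaller degree, so the claim follows by induction.

Thus $\phi=F$ on $B'$, with $\deg F\leq k$. Define
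\[\Phi(x)=\sum_{I\subset[k]}(-1)^{k-|I|}F(x_I,0),\]
where $(x_I,0)$ is $x$ with the blocks outside $I$ set to zero. This retains exactly the monomials of $F$ that involve every block, so $\Phi$ is multilinear. If $x\in B'$ and $I\neq[k]$, then $(x_I,0)\in B'$ and $\phi(x_I,0)=0$. Hence $\Phi=\phi$ on $B'$.
\end{proof}

\boldSection{From general varieties to smooth varieties}

Let $\Sigma$ be a system and let $\Lambda$ be a space of forms of type $J$. The \emph{covering number} $\cov_\Sigma\Lambda$ is the least $|\Gamma|$ for which $\Lambda\subset(\Sigma_{\prec J}+\Gamma)$, where $\Gamma$ is a system with types $\prec J$. Only types properly contained in $J$ matter here. If $|J|=1$ and $\Lambda\neq0$, the covering number is infinite. For a single form we write $\rk_\Sigma\lambda=\cov_\Sigma\langle\lambda\rangle$, which is its partition rank modulo $\Sigma_{\prec J}$. We call $\Sigma$ \emph{$C$-stable} if
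\[\cov_\Sigma\Lambda\geq C\dim\Lambda\qquad\text{for all }J\text{ and all subspaces }\Lambda\leq\Sigma_J.\]
All subspaces and covers in this definition are over $\F$.

Stability is easy to achieve. For a positive integer $C$, put $\wt_C\Sigma=\sum_IC^{|I|}\dim\Sigma_I$.

\begin{lemma}\label{stab}
\begin{itemize}
\item[(i)] If $\Sigma$ is not $C$-stable, then it lies in the ideal of a system of smaller weight, each of whose types is contained in a type of $\Sigma$.
\item[(ii)] Let $\Sigma$ be $D$-stable, with $D\geq2^{k+1}C^k$. Let $\Sigma'$ be $C$-stable, with $\Sigma\subset(\Sigma')$ and $\wt_C\Sigma'\leq\wt_C\Sigma+W$. Then, without changing the ideal, dimensions or stability of $\Sigma'$, we may arrange that $\Sigma'=\Sigma^-\oplus\Delta$, where
\[\Sigma^-\leq\Sigma,\qquad|\Delta|\leq2W,\qquad|\Sigma|-|\Sigma^-|\leq2^{k+1}W/D.\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), remove a subspace that violates stability and add a smallest cover of it.

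For (ii), let $V_I$ and $L_I$ be the spaces of forms of type $I$ in $(\Sigma')$ and in $(\Sigma'_{\prec I})$. By stability $\Sigma'_I$ is a complement of $L_I$ in $V_I$, and any other complement serves equally well. Let $\Sigma^-_I$ be a complement of $\Sigma_I\cap L_I$ in $\Sigma_I$, and let $\Delta_I$ be any complement of $\Sigma_I+L_I$ in $V_I$. The space $\Sigma_I\cap L_I$ has covering number at most $|\Delta|$ relative to $\Sigma$, so its dimension is at most $|\Delta|/D$. Thus $|\Sigma|-|\Sigma^-|\leq2^k|\Delta|/D$, and $W\geq|\Delta|-2^kC^k|\Delta|/D\geq|\Delta|/2$.
\end{proof}

Given $\Sigma$ as in (ii) and any system $\Gamma$, repeated use of (i) produces a system $\Sigma'=\Sigma^-\oplus\Delta$ as in (ii), with $\Sigma+\Gamma\subset(\Sigma')$ and $W=C^k|\Gamma|$. We call it a \emph{$C$-stabilization} of $\Sigma+\Gamma$.

From now on $Q=p$. The \emph{excess} of a non-zero homogeneous element $w\in E$ is
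\[\ex_\Sigma w=\frac{\deg w}{p-1}-\|\Sigma\|.\]
All constants below, including those implicit in the words `sufficiently stable', depend only on $k$ and on any parameters named. They never depend on $\F$ or on the spaces $G_i$. The statement we need is part (ii) of the next proposition. The other parts are there to make the induction work.

\begin{proposition}\label{three}
For each type $J$ there is a constant $c$ for which the following hold.
\begin{itemize}
\item[(i)] Let $|J|\geq2$, let $\Sigma$ be sufficiently stable with types $\prec J$, and let $\Lambda$ be a space of forms of type $J$. If a homogeneous $w\neq0$ is killed by $\Sigma$ and fixed by $\Lambda$, then $\cov_\Sigma\Lambda\leq c\ex_\Sigma w$.
\item[(ii)] For every $C$, a system with types $\preceq J$ that is sufficiently stable in terms of $C$ is $C$-smooth.
\item[(iii)] Let $\Sigma$ be sufficiently stable with types $\preceq J$, and let $U$ be a space of forms of a type $I\preceq J$. If a homogeneous $w\neq0$ is killed by $\Sigma$ and by $U$, then $U\subset(\Sigma+\Gamma)$ for some system $\Gamma$ with types contained in $I$ and $|\Gamma|\leq c\ex_\Sigma w$.
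\end{itemize}
\end{proposition}

\begin{proof}[Proposition~\ref{three} implies Theorem~\ref{main}]
By (ii) with $J=[k]$, there is an integer $C$ such that every $C$-stable system is $T$-smooth. The equations of $B$ span a system of weight at most $C^kd$. By Lemma~\ref{stab}(i), they lie in the ideal of a $C$-stable system $\Sigma$ with $|\Sigma|\leq C^kd$. The multilinear variety $B'$ defined by $\Sigma$ is contained in $B$, and Theorem~\ref{ext} applies to it.
\end{proof}

We prove Proposition~\ref{three} by induction along $\prec$, for all finite fields and all spaces at once. Fix $J$ and assume the proposition for all earlier types. By Corollary~\ref{divide}, a sufficiently stable $\Sigma$ with types $\prec J$ has $N_\Sigma\neq0$, and the elements that it kills have non-negative excess.

If $\lambda$ has type $J$ and $\rk_\Sigma\lambda\leq r$, then $\lambda$ is the sum of an element that fixes $N_{\Sigma_{\prec J}}$ and at most $r$ products $gu$ of two forms. Since $\gamma_b(gu)=0$ for $b\geq p$, we have
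\begin{equation}\label{rank}
\gamma_b(\lambda)N_{\Sigma_{\prec J}}=0\qquad\text{for }b>(p-1)\rk_\Sigma\lambda.
\end{equation}

\stage{4.1. Spaces that fix an element of small excess have small covers.}

Here we prove (i). Let $|J|\geq2$ and fix $\Lambda$. All systems in this subsection have types $\prec J$. Let $R(\Sigma)=\max_{\lambda\in\Lambda}\rk_\Sigma\lambda$, and let $e(\Sigma)$ be the least excess of a non-zero homogeneous element that is killed by $\Sigma$ and fixed by $\Lambda$. Call $\Sigma'$ an \emph{$n$-enlargement} of $\Sigma$ if $(\Sigma')=(\Sigma+\Delta)$ for some $\Delta$ with $|\Delta|\leq n$. In that case $R(\Sigma')\leq R(\Sigma)$.

\begin{lemma}\label{upper}
If $N_\Sigma\neq0$, then $e(\Sigma)\leq2kR(\Sigma)$.
\end{lemma}

\begin{proof}
Take a divided monomial in $\Lambda$ of greatest length $a$ that does not kill $N_\Sigma$. Its product with $N_\Sigma$ is fixed by $\Lambda$, so $e(\Sigma)\leq ka/(p-1)$. In the coordinates of $\lambda\in\Lambda$, the expression $\gamma_a(\lambda)N_\Sigma$ is a non-zero formal polynomial of degree $a$ with coefficients in $E$. By the addition formula and~\eqref{rank}, it vanishes to order at least $a-(p-1)R(\Sigma)$ at every point of $\Lambda$. By Lemma~\ref{SZ} this quantity is at most $a/q\leq a/2$. So $a\leq2(p-1)R(\Sigma)$.
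\end{proof}

The main step is to show that a form of large rank allows us to decrease $e$. It is essential that $\delta$ below does not depend on $C$.

\begin{proposition}\label{gain}
There is $\delta\in(0,1)$ such that for every $C$ there are $D$ and $K$ with the following property. Every $D$-stable $\Sigma$ has a $C$-stable $KR(\Sigma)$-enlargement $\Sigma'$ with $e(\Sigma')\leq e(\Sigma)-\delta R(\Sigma)$.
\end{proposition}

\begin{proof}
Let $c$ and an integer $C_1$ be such that, for types $\prec J$, Proposition~\ref{three}(iii) and Corollary~\ref{divide} apply to all $C_1$-stable systems. We may assume that $C$ is an integer with $C\geq2^{k+1}C_1^k$. For $1\leq h\leq h^*=2^{2^k}$, define constants by $c_1=0$, $K_1=1$ and
\[c_{h+1}=c_h+5k^2c^2(1+k+kc_h),\qquad K_{h+1}=2C^kK_h+10kcC_1^k.\]
Choose $\delta>0$ with $(1+k+kc_{h^*})\delta<1$, and put $K=2C^kK_{h^*}$ and $D=2^kK/\delta$.

Write $R=R(\Sigma)$ and $e=e(\Sigma)$, and suppose that the conclusion fails. Then $R>0$. Choose $\lambda\in\Lambda$ of rank $R$, and $w$ attaining the minimum $e$.

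Give each type $I$ the \emph{value} $v(I)=2^{2^k-1-\theta(I)}$. A proper subset has a larger value. A set of distinct types is determined by its total value, which is less than $h^*$. For a system $\Delta$, let $\Delta^{[h]}$ be the ideal generated by the products of forms of $\Delta$ whose types have total value at least $h$.

\begin{claim*}
For $1\leq h\leq h^*$ there are systems $\Delta_h$ and $\Omega_h$ such that
\[\lambda\in(\Sigma+\Omega_h)+\Delta_h^{[h]},\qquad|\Delta_h|\leq K_hR,\qquad|\Omega_h|\leq c_h\delta R.\]
\end{claim*}

The factors in a product that contributes to type $J$ have disjoint types, so $\Delta^{[h^*]}$ contains no non-zero form of type $J$. The claim for $h=h^*$ therefore gives $\rk_\Sigma\lambda\leq c_{h^*}\delta R<R$, which is the contradiction we want. For $h=1$ we take $\Delta_1$ to be a smallest cover of $\lambda$, and $\Omega_1=0$. Assume the claim for some $h<h^*$.

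\medskip\noindent\emph{\textbf{Step 1.} Replacing forms by variables.}

Let $\Sigma'=\Sigma^-\oplus\Delta$ be a $C$-stabilization of $\Sigma+\Delta_h$. Then $|\Delta|\leq2C^kK_hR\leq KR$ and $|\Sigma|-|\Sigma^-|\leq\delta R$. A form of type $I$ in $\Delta_h$ lies in $(\Sigma)+\Delta^{[v(I)]}$, so $\Delta_h^{[h]}\subset(\Sigma)+\Delta^{[h]}$. For each $g$ in a basis of $\Delta$, introduce a variable $X_g$ with the same multidegree and value as $g$. The original variables have value 0. We can then write
\[\lambda=\lambda_0+F(g,x),\qquad\lambda_0\in(\Sigma+\Omega_h),\]
where $F(X,x)$ has the multidegree of $\lambda$ and all its monomials have value at least $h$. These monomials are squarefree, and each has at least two factors. Let $P$ be the part of $F$ of value $h$. If $P=0$ we take $\Delta_{h+1}=\Delta$ and $\Omega_{h+1}=\Omega_h$, so assume that $P\neq0$.

Let $w_1\neq0$ be a homogeneous multiple of $w$ that is killed by $\Omega_h$, with $\ex_\Sigma w_1\leq e+k|\Omega_h|$. It is fixed by $\lambda$ and $\lambda_0$, and hence by $F(g,x)$. In $\tilde E=E[X]/(X_g^p)$ consider the non-zero element
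\[\tilde w=w_1\prod_g(g-X_g)^{p-1}.\]
It is killed by every $g-X_g$. The difference $F(g,x)-F(X,x)$ is a combination of these elements with coefficients in the maximal ideal, so $F(X,x)$ fixes $\tilde w$.

Let $w_0$ be the non-zero component of $\tilde w$ of least value. Taking components of least value in these relations, we see that $w_0$ is killed by $\Sigma$ and $\Delta$, and fixed by $\Lambda$ and $P$. Let $w'\in E$ be the coefficient of a monomial $X^\alpha$ occurring in $w_0$ with $a=|\alpha|$ as large as possible. Then $w'$ is homogeneous, killed by $\Sigma'$ and fixed by $\Lambda$. We have $\deg w'\leq\deg w_1+(p-1)\|\Delta\|-a$ and $\|\Sigma'\|\geq\|\Sigma\|+\|\Delta\|-k\delta R$, so
\[\ex_{\Sigma'}w'\leq e+kc_h\delta R+k\delta R-\frac a{p-1}.\]
By assumption the left-hand side exceeds $e-\delta R$. Put $\eta=(1+k+kc_h)\delta R<R$. Using Lemmas~\ref{upper} and~\ref{top}, we obtain
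\begin{equation}\label{small}
a\leq(p-1)\eta,\qquad\ex_{\Sigma'}w'\leq3kR,\qquad\gamma_{a+1}(P)w'=0.
\end{equation}

\noindent\emph{\textbf{Step 2.} The coefficients of $P$ have large zero sets.}

The number $h$ determines disjoint types $I_1,\dots,I_l\subsetneq J$ such that $P$ is multilinear in the $l$ groups of variables $X_g$ of these types and in the blocks of $I_0=J\setminus(I_1\cup\dots\cup I_l)$. Write $P=\sum_gX_gP_g$, where $g$ runs over the basis forms of type $I_1$, and let $U$ be the span of the $P_g$. We have $\gamma_{a+1}(P)=\sum_\beta\prod_g(X_gP_g)^{\beta_g}/\beta_g!$, summed over $\beta$ with $|\beta|=a+1$ and all $\beta_g<p$. Comparing coefficients in~\eqref{small}, and recalling that $P_g^p=0$, we find that every product of $a+1$ elements of $U$ kills $w'$.

For $2\leq i\leq l$, now regard the $X_g$ of type $I_i$ as extra coordinates, of degree one, in the block $\max I_i$. Then $U$ is a space of forms whose type is a non-empty proper subset of $J$. Adding coordinates does not affect the stability of a system, since they can be set to zero in any cover.

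Take $t=\lceil R/\eta\rceil$ disjoint copies of the extra coordinates, and let $U^*$ be the sum of the corresponding $t$ copies of $U$. Every product of more than $ta$ elements of $U^*$ kills $w'$. So some non-zero multiple of $w'$, of excess at most $3kR+kt\eta\leq5kR$, is killed by $U^*$. By Proposition~\ref{three}(iii),
\[U^*\subset(\Sigma'+\Gamma),\qquad|\Gamma|\leq5kcR.\]
Set the original coordinates of the blocks outside $I_0$ to zero. This fixes $U^*$ and sends each form of $\Sigma'$ to itself or to zero. We may therefore assume that $\Gamma=\Gamma_0+\Gamma_1$, where $\Gamma_0$ has types contained in $I_0$ and $\Gamma_1$ vanishes when the extra coordinates do.

Let $x\in Z(\Sigma'+\Gamma_0)$ be a point of the original space, and let $Z_x$ be the zero set of $U$ at $x$ in one copy of the extra coordinates. Then $Z_x^t$ contains the non-empty set defined by $\Gamma_1$ at $x$. Hence
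\begin{equation}\label{fibres}
\codim Z_x\leq|\Gamma|/t\leq5kc\eta.
\end{equation}

\noindent\emph{\textbf{Step 3.} Absorbing $P$.}

Let $\Sigma''$ be a $C_1$-stabilization of $\Sigma'+\Gamma_0$ in the original space. Then $(\Sigma'')=(\Sigma+\Delta+\Delta')$ with $|\Delta'|\leq10kcC_1^kR$. By~\eqref{fibres}, $Z(\Sigma''+U)$ has codimension at most $|\Sigma''|+5kc\eta$. By Lemma~\ref{frob}, every product of more than $5kc\eta(p-1)$ elements of $U$ kills $N_{\Sigma''}$. Since $N_{\Sigma''}\neq0$, some non-zero multiple of it, of excess at most $5k^2c\eta$ relative to $\Sigma''$, is killed by $U$. A second application of Proposition~\ref{three}(iii) gives
\[U\subset(\Sigma''+\Omega),\qquad|\Omega|\leq5k^2c^2\eta.\]
Once more, set the original coordinates outside $I_0$ to zero. Modulo $\Omega$, each $P_g$ is then a combination of forms of $\Sigma''$ with types contained in $I_0$, with coefficients that are linear in each of the groups of variables of types $I_2,\dots,I_l$. Substitute $X_g=g$ for all $g$. This turns $\Omega$ into a system $\Omega'$ with types contained in $J\setminus I_1$, and gives
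\[P(g,x)\in(\Omega')+(\Sigma'')\Delta^{[h]}\subset(\Sigma+\Omega')+(\Delta+\Delta')^{[h+1]}.\]
The rest of $F(g,x)$ already lies in $\Delta^{[h+1]}$. So the claim holds with $\Delta_{h+1}=\Delta+\Delta'$ and $\Omega_{h+1}=\Omega_h+\Omega'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{three}(i)]
When $C$ is large we have $e(\Sigma')\geq0$ in Proposition~\ref{gain}. So every sufficiently stable $\Sigma$ satisfies
\begin{equation}\label{compare}
\delta R(\Sigma)\leq e(\Sigma)\leq2kR(\Sigma),
\end{equation}
and an application of that proposition multiplies $e$ by at most $1-\delta/2k$. Fix $m$ with $(1-\delta/2k)^m\leq\delta/4k$, and apply the proposition $m$ times, choosing the stability constants in reverse order. By~\eqref{compare} we obtain integers $D_0$ and $K_0$ such that every $D_0$-stable $\Sigma$ has a $K_0R(\Sigma)$-enlargement $\Sigma'$ with $R(\Sigma')\leq R(\Sigma)/2$.

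Now let $\Sigma$ be $2^{k+1}D_0^k$-stable and put $L=3D_0^kK_0$. Among all $\Sigma'$ with $\Sigma\subset(\Sigma')$, choose one that minimizes $\wt_{D_0}\Sigma'+LR(\Sigma')$. It is $D_0$-stable by Lemma~\ref{stab}(i). Moreover $R(\Sigma')=0$, since otherwise halving $R$ would decrease this quantity. Thus $\Lambda\subset(\Sigma')$ and $\wt_{D_0}\Sigma'\leq\wt_{D_0}\Sigma+LR(\Sigma)$. By Lemma~\ref{stab}(ii) and~\eqref{compare},
\[\cov_\Sigma\Lambda\leq2LR(\Sigma)\leq(2L/\delta)\ex_\Sigma w.\qedhere\]
\end{proof}

\stage{4.2. Stability passes to field extensions.}

Let $I\preceq J$ with $|I|\geq2$, let $\Sigma$ be sufficiently stable, and write $N=N_{\Sigma_{\prec I}}\neq0$. For a form $\lambda$ of type $I$ over $\K$, put
\[\mu(\lambda)=\frac1{p-1}\max\{b:\gamma_b(\lambda)N\neq0\}.\]
For a space $\Lambda$ of forms of type $I$ over $\F$ and $r\geq0$, the set $Z_r(\Lambda)=\{\lambda\in\Lambda\otimes\K:\mu(\lambda)\leq r\}$ is a closed cone. The next proposition converts it into subspaces over $\F$.

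\begin{proposition}\label{descent}
There is a constant $c'$ such that, for all such $\Sigma$, $\Lambda$ and $r$, there are $m\geq1$ and subspaces $\Lambda_0,\dots,\Lambda_{m-1}\leq\Lambda$ with
\[\frac1m\sum_i\dim\Lambda_i=\dim Z_r(\Lambda),\qquad\frac1m\sum_i\cov_\Sigma\Lambda_i\leq c'r.\]
\end{proposition}

\begin{proof}
Let $V$ be the tangent space to the reduced variety $Z_r=Z_r(\Lambda)$ at a non-singular point of a component of largest dimension. The addition formula gives $Z_r-Z_r\subset Z_{2r}$. Since $Z_{2r}$ is a closed cone and tangent directions are limits of secant directions, $V\subset Z_{2r}$. As $\K$ is infinite, comparing coefficients shows that every divided monomial in $V$ of length greater than $2r(p-1)$ kills $N$.

The space $V$ is defined over a finite extension $\F(\alpha)$, of degree $m$, say. Each of its $\F(\alpha)$-points is $\lambda(\alpha)$ for a unique polynomial $\lambda(u)\in\Lambda[u]$ of degree less than $m$. Let $\Lambda_i$ be the space of coefficients of $u^i$ in those of these polynomials that have degree at most $i$. Then $\sum_i\dim\Lambda_i=m\dim V$.

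Put $w_{-1}=N$. For $i=0,\dots,m-1$, obtain $w_i$ by multiplying $w_{i-1}$ by a divided monomial in $\Lambda_i$, of length $a_i$ as large as possible subject to $w_i\neq0$. Then $\Lambda_i$ fixes $w_i$, so Proposition~\ref{three}(i) gives $\cov_\Sigma\Lambda_i\leq ck(a_0+\dots+a_i)/(p-1)$. Therefore
\begin{equation}\label{sum}
\sum_i\cov_\Sigma\Lambda_i\leq\frac{ck}{p-1}\sum_i(m-i)a_i.
\end{equation}
In the product that defines $w_{m-1}$, replace each form used at stage $i$ by a polynomial $\lambda(u)$ of degree at most $i$, with that form as its coefficient of $u^i$ and with $\lambda(\alpha)\in V$. We get $w(u)\in E[u]$ of degree $\sum_iia_i$, with leading coefficient $w_{m-1}\neq0$. Write each $\lambda(u)$ as $\lambda(\alpha)+(u-\alpha)\xi(u)$ and expand. By the first paragraph, $w(u)$ vanishes at $\alpha$ to order at least $\sum_ia_i-2r(p-1)$. Since $w(u)$ is defined over $\F$, the same holds at all $m$ conjugates of $\alpha$. Hence
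\[m\Big(\sum_ia_i-2r(p-1)\Big)\leq\sum_iia_i,\]
and the right-hand side of~\eqref{sum} is at most $2ckrm$.
\end{proof}

In particular, if $\Sigma$ has types $\preceq J$ and is $D$-stable with $D$ large, then
\begin{equation}\label{few}
\dim Z_r(\Sigma_I)\leq c'r/D\qquad\text{whenever }|I|\geq2\text{ and }r\geq0.
\end{equation}
By~\eqref{rank}, a subspace with covering number $r$ over an extension field lies in $Z_r$. So $\Sigma$ is $(D/c')$-stable over every finite extension of $\F$.

\stage{4.3. Stable systems are smooth.}

\begin{proof}[Proof of Proposition~\ref{three}(ii)]
Let $\Sigma$ be $D$-stable, with $D$ large and $\epsilon=c'/D\leq1/2$. Choose a generic ordered basis of each $\Sigma_I\otimes\K$. There are only finitely many distinct cones $Z_r(\Sigma_I)$. So by~\eqref{few}, when $|I|\geq2$, the span of all but the first $n$ basis vectors meets $Z_r(\Sigma_I)$ in dimension at most $\max(0,\epsilon r-n)$, for all $n$ and $r$. Form a sequence by listing the first vectors of all the bases, then the second vectors, and so on.

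Let $f$ be the $z$th tail of this sequence. It omits the first $\lfloor z/2^k\rfloor$ vectors of each basis, or the whole basis if that is shorter. So every non-zero combination $\lambda$ of the forms in $f$ of a given type $I$, with $|I|\geq2$, satisfies
\begin{equation}\label{large}
\mu(\lambda)\geq2\rho,\qquad\text{where }\rho=\frac{z+1}{2^{k+1}\epsilon}.
\end{equation}
Let $\mathcal F_j$ be the set of forms in $f$ whose type has largest element $j$. Let $W_j$ be the zero set of $\mathcal F_1\cup\dots\cup\mathcal F_j$ in the first $j$ blocks, and let $n_j=\sum_{i\leq j}(\dim G_i-|\mathcal F_i|)$. Writing $\partial_j$ for the gradient in block $j$, put
\[Y_j=\Big\{(x,t)\in W_{j-1}\times\K^{\mathcal F_j}:t\neq0,\ \sum_{g\in\mathcal F_j}t_g\partial_jg(x)=0\Big\}.\]
We claim that $\dim Y_j\leq n_{j-1}-\rho$.

Divide $Y_j$ according to the last type $I$ on which $t$ is non-zero. We cannot have $I=\{j\}$, since this is the first type with largest element $j$ and the forms of that type are independent. Fix the coordinates of $t$ of type $I$, and let $\lambda\neq0$ be the corresponding combination. Let $\mathcal G$ be the set of forms in $f$ with types $\prec I$. It contains $\mathcal F_1,\dots,\mathcal F_{j-1}$. The fibre over $\lambda$ is the zero set, in the variables $x_1,\dots,x_{j-1}$ and $t_g$ for $g\in\mathcal G\cap\mathcal F_j$, of the ideal
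\[\mathfrak a=\Big(\mathcal G\setminus\mathcal F_j,\ \ \partial_j\lambda+\sum_{g\in\mathcal G\cap\mathcal F_j}t_g\partial_jg\Big).\]
This ideal is proper. It is homogeneous if the block $x_i$ has weight $2^{i-1}$ and $t_g$ has weight $\theta(I)-\theta(I')>0$, where $I'$ is the type of $g$.

Now adjoin a variable $t_g$ for every $g\in\mathcal G$, and work modulo the $p$th powers of all variables. The polynomial $\Psi=\lambda+\sum_{g\in\mathcal G}t_gg$ is a sum of products of a variable and a generator of $\mathfrak a$, so $\gamma_b(\Psi)\in\mathfrak a^b$. For $b=(p-1)(|\mathcal G|+\mu(\lambda))$, the coefficient of $\prod_gt_g^{p-1}$ in $\gamma_b(\Psi)$ is
\[\pm\gamma_{(p-1)\mu(\lambda)}(\lambda)\prod_{g\in\mathcal G}g^{p-1}.\]
This is non-zero, because the product divides $N_{\Sigma_{\prec I}}$. By Lemma~\ref{frob}, $\codim Z(\mathfrak a)\geq|\mathcal G|+\mu(\lambda)$, so the fibre has dimension at most $n_{j-1}-\mu(\lambda)$. The forms $\lambda$ with $\mu(\lambda)=r$ make up a set of dimension at most $r/2$, by~\eqref{few}. Together with~\eqref{large}, this proves the claim.

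It follows that the set of $x\in W_{j-1}$ at which the linear forms given by $\mathcal F_j$ have an $l$-dimensional space of relations, where $l\geq1$, has dimension at most $n_{j-1}-\rho-l$. Its preimage in $W_j$ has dimension at most $n_j-\rho$. Divide $\Sing f$ according to the largest $j$ for which there is a dependence. Each later block $i$ then adds exactly $\dim G_i-|\mathcal F_i|$ to the dimension, so $\dim\Sing f\leq n_k-\rho$. Thus $\Sigma$ is $D/(2^{k+1}c')$-smooth.
\end{proof}

\stage{4.4. Spaces that kill an element of small excess lie in small ideals.}

\begin{proof}[Proof of Proposition~\ref{three}(iii)]
By (ii), there is an integer $C$ such that Corollary~\ref{divide} applies to every $C$-stable system with types $\preceq J$, over every finite field. Passing to a complement, we may assume that $U\cap(\Sigma)=0$ and $U\neq0$. Then $e=\ex_\Sigma w\geq1$ by Corollary~\ref{divide}(iii). Put $s=\lfloor2e\rfloor+1\leq3e$. If $\dim U<s$ we take $\Gamma=U$, so assume otherwise.

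Let $U'$ be any $s$-dimensional subspace of $U\otimes\K$. We work over a finite extension of $\F$ over which $U'$ is defined. By \S4.2, $\Sigma$ is still as stable as we need. So $\Sigma+U'$ has a $C$-stabilization $\Sigma'=\Sigma^-\oplus\Delta$ with $|\Delta|\leq r=2C^ks$ and $|\Sigma|-|\Sigma^-|\leq s/2k$.

Suppose that $U'$ meets $\Sigma_I+(\Sigma'_{\prec I})$ trivially. By the proof of Lemma~\ref{stab}(ii), we may then choose $\Delta$ to contain $U'$. Since $U'$ already kills $w$, some non-zero multiple $w'$ of $w$ is killed by $\Sigma'$ and has degree at most $\deg w+(p-1)(\|\Delta\|-s)$. But then $\ex_{\Sigma'}w'\leq e+s/2-s<0$, which contradicts Corollary~\ref{divide}(i).

Hence there are $0\neq u\in U'$ and $f\in\Sigma_I\otimes\K$ with $u+f\in(\Sigma'_{\prec I})$. Since $u+f\neq0$, this forces $|I|\geq2$, and $\mu(u+f)\leq r$ by~\eqref{rank}. Put $\Lambda=U\oplus\Sigma_I$. We have shown that the projection of the cone $Z_r(\Lambda)$ to $U\otimes\K$ meets every $s$-dimensional subspace non-trivially. Therefore $\dim Z_r(\Lambda)\geq\dim U-s$.

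Take the subspaces $\Lambda_i\leq\Lambda$ given by Proposition~\ref{descent}. Let $\Gamma_i$ consist of a smallest cover of $\Lambda_i$, together with a complement in $U$ of the projection of $\Lambda_i$. Then $U\subset(\Sigma+\Gamma_i)$. Stability gives $\dim(\Lambda_i\cap\Sigma_I)\leq\cov_\Sigma\Lambda_i$, so
\[|\Gamma_i|\leq2\cov_\Sigma\Lambda_i+\dim U-\dim\Lambda_i.\]
The average of the right-hand side is at most $2c'r+s\leq3(4c'C^k+1)e$, so one of the $\Gamma_i$ is as required. This closes the induction, and Proposition~\ref{three} and Theorem~\ref{main} are proved.
\end{proof}

\end{document}
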